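\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Ca}{\mathcal{C}}

\begin{document}

\title{On convexity and the stability of matrix-valued Riccati diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bishop and Del Moral proved that the Markov semigroup of a matrix-valued Riccati diffusion contracts exponentially fast in a weighted total variation norm. We give a short and self-contained proof of their theorem, built on a single convex Lyapunov function. This function keeps the process inside the positive definite cone. Being convex, it also keeps two copies of the process in a compact set while they are pushed towards each other, however hard they are pushed. Transition densities, H\"ormander's theorem and Riccati comparison estimates are not needed. The argument allows a larger noise parameter than the original theorem, and it replaces full observation of the signal by detectability.
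\end{abstract}

{\footnotesize
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}

Fix $r\geq1$. The symbols $\Ma_r\supset\Sa_r\supset\Sa_r^0\supset\Sa_r^+$ stand for the real $r\times r$ matrices and for those that are symmetric, positive semi-definite and positive definite. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and $\lambda_1$ and $\lambda_r$ are the largest and smallest eigenvalues. A prime denotes transposition, and $H_{\mathrm{sym}}=(H+H')/2$. We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius product and norm, and $\|\cdot\|_2$ for the spectral norm.

\subsection{Description of the Model}

The data are matrices $A\in\Ma_r$ and $R,S\in\Sa_r^0$, and parameters $\kappa\in\{0,1\}$, $\varpi\geq0$ and $\epsilon>0$. For $P\in\Sa_r^0$ and $H\in\Ma_r$, put
\begin{gather*}
\Theta(P):=AP+PA'+R-PSP,\qquad
\Sigma(P):=R+\kappa\,(P+\varpi I)S(P+\varpi I),\\
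\sigma(P)H:=\epsilon\,\big[P^{1/2}H\,\Sigma(P)^{1/2}\big]_{\mathrm{sym}}.
\end{gather*}
With $\Wa_t$ a standard Brownian motion in $\Ma_r$, the Riccati diffusion is the solution of
\begin{equation}\label{sde}
dQ_t=\Theta(Q_t)\,dt+\sigma(Q_t)\,d\Wa_t .
\end{equation}
Its transition kernel is written $\Pi_t(P,dQ)$.

\subsection{Background and Motivation}

Equation \eqref{sde} governs the sample covariance of ensemble Kalman-Bucy filters \cite{DT,BDreview}. It contains the Wishart process \cite{Bru} as the case $S=0$, and the case $r=1$ is treated in \cite{BDKR}. For general $r$ and $A$, the basic stability result is due to Bishop and Del Moral \cite[Theorem 2.4]{BD}. It says that, for $R,S\in\Sa_r^+$ and $\epsilon$ below an explicit threshold, $\Pi_t$ contracts exponentially in total variation weighted by
\[
\Lambda(P):=\|P\|_2+\|P^{-1}\|_2 .
\]

The proof in \cite{BD} has four stages.
\begin{enumerate}
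\item A stochastic Liouville formula and McKean's argument show that the boundary of the cone is not reached.
\item The noise is rewritten using square roots of tensor products, and H\"ormander's theorem is invoked for a smooth positive density. This gives a minorisation condition.
\item An equation is derived for $Q_t^{-1}$, and the moments of $Q_t$ and $Q_t^{-1}$ are compared with scalar Riccati flows studied in \cite{BDKR}.
\item A general Harris-type theorem is applied.
\end{enumerate}
The later accounts \cite{ADO,DG} place the result in general contraction frameworks, and they take the density and the Lyapunov property from \cite{BD}. The recent article \cite{DNR} concerns the discrete-time filter, which is a different model. We know of no other proof for \eqref{sde}.

\subsection{General Statements of the Main Results}

We prove the theorem of Bishop and Del Moral, under weaker hypotheses, from two lemmas.

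$\bullet$~~For a suitable matrix $G$ and a small $\xi>0$, the function
\[
\Phi(P)=\tr(GP)-\log\det(GP)+\xi\,\tr(RP^{-1})
\]
is convex, is comparable to $\Lambda$, and satisfies a linear drift inequality (Lemma~\ref{lem-lyap}). This one inequality replaces stages 1 and 3.

$\bullet$~~Two copies of \eqref{sde} with the same noise are pushed towards each other at speed $k$. By convexity, the push can only decrease the sum of their values of $\Phi$. We may therefore choose a compact set first and a large $k$ afterwards, and the copies are then likely to meet before leaving the set. Girsanov's theorem removes the push (Lemma~\ref{lem-couple}). This replaces stage 2.

Stage 4 is a short computation, which we include. Apart from linear algebra, the proof uses only It\^o's formula, Girsanov's theorem for bounded drifts, and the local theory of stochastic differential equations \cite{KS}. By the latter we mean that an equation with smooth coefficients on an open set has a pathwise unique strong solution until it leaves every compact subset, and that this solution is Markov and unique in law.

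Several ingredients are borrowed. The log-determinant is a familiar test function for the boundary of the cone \cite{Bru,MPS}, and the It\^o computations for $\log\det Q_t$ and $Q_t^{-1}$, which we redo, also appear in \cite{BD}. The non-explosion test is Khasminskii's \cite{Kh}. Forcing two copies to meet and then changing the measure is the method of Arnaudon, Thalmaier and Wang \cite{ATW}; see \cite{Wang} for multiplicative noise and \cite{BKS} for related control arguments in ergodic theory. The last step is the argument of Hairer and Mattingly \cite{HM}, with a two-point condition in place of minorisation, as in \cite{DG}. Our contribution is the choice of $\Phi$, and the use of its convexity with a symmetric push to localise the coupling.

The other results of \cite{BD}, on densities, higher moments, fluctuations and exponential semigroups, are neither used nor reproved here.

\subsubsection{Article Organisation}

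Section~\ref{sec-results} states the theorems and checks that they contain \cite[Theorem 2.4]{BD}. Section~\ref{sec-enkf} translates the hypotheses into ensemble sizes. The two lemmas are proved in Section~\ref{sec-flows}, and the theorems in Section~\ref{sec-proofs}.

\subsection{Some Basic Notation}

The letter $c$ denotes finite positive constants, not always the same, which depend only on $r$ and the data of the model, $\epsilon$ included. We write $F_1\asymp F_2$ if $c^{-1}F_1\leq F_2\leq cF_1$ on $\Sa_r^+$. For a finite signed measure $\mu$ on $\Sa_r^+$, a weight $F\geq0$ and $\iota>0$, let
\[
\|\mu\|_{\iota,F}:=\int(1+\iota F)\,d|\mu|\in[0,\infty].
\]
This is the supremum of $|\mu(f)|$ over bounded measurable $f$ with $|f|\leq1+\iota F$, so for $F=\Lambda$ it is the norm used in \cite{BD}.

Let $E_{ij}$ be the matrix units of $\Ma_r$. The generator of \eqref{sde} is
\[
LF(P)=\nabla F(P)\cdot\Theta(P)+\frac12\sum_{i,j}\nabla^2F(P)\cdot\big(\sigma(P)E_{ij},\sigma(P)E_{ij}\big).
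\]

\section{Formal Statement of the Main Results}\label{sec-results}

From now on we assume that $R\in\Sa_r^+$ and that $(A,S^{1/2})$ is detectable. The latter means that for some $K\in\Ma_r$ all eigenvalues of $A-KS^{1/2}$ have negative real part. It holds for every $A$ when $S\in\Sa_r^+$. The size of the noise is measured by
\begin{equation}\label{def-nu}
\nu:=\frac{\epsilon^2}{4}\,(r+1)\,u,\qquad\text{where}\quad u:=\lambda_1\big(R^{-1/2}\,\Sigma(0)\,R^{-1/2}\big).
\end{equation}
Thus $\Sigma(0)\leq uR$, and $u=1$ if $\kappa\varpi=0$.

\subsection{Stability Estimates}

\begin{theo}\label{theo-main}
Suppose that $\nu<1/2$, or that $\nu=1/2$ and $\kappa=0$. From every initial state in $\Sa_r^+$, equation \eqref{sde} has a unique strong solution, and this solution stays in $\Sa_r^+$ for all time. For every $\iota>0$ there are $\alpha<\infty$ and $\beta>0$ such that
\begin{equation}\label{contraction}
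\|\Gamma_1\Pi_t-\Gamma_2\Pi_t\|_{\iota,\Lambda}\leq\alpha\,e^{-\beta t}\,\|\Gamma_1-\Gamma_2\|_{\iota,\Lambda}
\end{equation}
for all $t\geq0$ and all probability measures $\Gamma_1,\Gamma_2$ on $\Sa_r^+$. There is exactly one invariant probability measure on $\Sa_r^+$, and it integrates $\Lambda$.
\end{theo}

Dropping the last term of $\Phi$ gives a second result by the same proof.

\begin{theo}\label{theo-log}
Suppose only that $\nu<1$. Then all the conclusions of Theorem~\ref{theo-main} hold with $\Lambda$ replaced by $\Lambda_0(P):=\|P\|_2+\log(1+\|P^{-1}\|_2)$.
\end{theo}

\subsection{Comparison with the Original Hypotheses}

Theorem 2.4 of \cite{BD} asserts \eqref{contraction}, for some $\iota>0$, when $\epsilon\leq\varepsilon_1(V)\wedge\varepsilon_1(U,V)$. Here
\[
U=R+\kappa\varpi S(S+\varpi I),\qquad V=\kappa(S+\varpi I).
\]
The threshold is positive only if $R,S\in\Sa_r^+$. By the definition of $\varepsilon_1(U,V)$, every $\epsilon$ up to and including the threshold satisfies
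\begin{equation}\label{old}
\frac{\epsilon^2}{2}\Big[(r+1)\lambda_1(U)+\frac r4\,\lambda_1(V)\Big]\leq\lambda_r(R).
\end{equation}
Since $\Sigma(0)=R+\kappa\varpi^2S\leq U$, we have $u\leq\lambda_1(U)/\lambda_r(R)$. So \eqref{old} gives $\nu\leq1/2$. The inequality is strict when $\kappa=1$, because then $\lambda_1(V)>0$. Hence Theorem~\ref{theo-main} covers the whole range of \cite[Theorem 2.4]{BD}, including its upper endpoint.

The restriction $\epsilon>0$ is implicit in \cite{BD}, and it is necessary. For $\epsilon=0$, distinct Dirac masses remain distinct Dirac masses, so the left side of \eqref{contraction} stays above $2$. As in the original proof, $\alpha$ and $\beta$ depend on $\epsilon$.

\section{Ensemble Kalman-Bucy Filters}\label{sec-enkf}

For a filter with $N+1$ particles and no inflation, the sample covariance solves \eqref{sde} with $\varpi=0$ and $\epsilon=2/\sqrt N$; see \cite[Section 3]{BD}. The filter with perturbed observations has $\kappa=1$, and the so-called deterministic filter has $\kappa=0$. In both cases $\nu=(r+1)/N$.

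The original theorem requires $S\in\Sa_r^+$, that is, a fully observed signal, together with
\[
N\geq\frac{2(r+1)\lambda_1(R)+\kappa\,r\,\lambda_1(S)/2}{\lambda_r(R)} .
\]
Theorem~\ref{theo-main} gives the same conclusion for any detectable signal with $R\in\Sa_r^+$ once $N\geq2(r+1)+\kappa$. Theorem~\ref{theo-log} gives exponential convergence in total variation once $N\geq r+2$.

\section{Matrix Riccati Diffusion Flows}\label{sec-flows}

\subsection{A Convex Lyapunov Function}

\begin{lem}\label{lem-lyap}
Under the hypothesis of Theorem~\ref{theo-main} there are constants $a,b>0$ and a smooth convex function $\Phi\asymp\Lambda$ on $\Sa_r^+$ such that
\begin{equation}\label{drift}
L\Phi\leq b-a\,\Phi .
\end{equation}
Under the hypothesis of Theorem~\ref{theo-log} the same holds with $\Phi\asymp\Lambda_0$.
\end{lem}

\begin{proof}
We first choose $G\in\Sa_r^+$ with
\begin{equation}\label{def-G}
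A'G+GA\leq-I+c\,S .
\end{equation}
If $S\in\Sa_r^+$, take $G=I$. In general, let $B=A-KS^{1/2}$ be stable and take $G=2\int_0^\infty e^{tB'}e^{tB}dt$. Then $B'G+GB=-2I$, so
$A'G+GA=-2I+2[GKS^{1/2}]_{\mathrm{sym}}\leq-I+\|GK\|_2^2\,S$.

Fix $P\in\Sa_r^+$ and abbreviate
\[
Y=P^{-1},\qquad \Sigma=\Sigma(P),\qquad s=\tr(SP),\qquad y=\tr(RY),\qquad z=\tr(RYRY).
\]
We have $y\asymp\|Y\|_2$. By the Cauchy-Schwarz inequality, $y^2\leq rz$ and $s^2\leq\tr(S)\tr(PSP)$. From $\Sigma=\Sigma(0)+\kappa[\varpi(PS+SP)+PSP]$ and $\Sigma(0)\leq uR$ we get
\begin{equation}\label{sigma-bounds}
\tr(Y\Sigma)\leq uy+\kappa s+c,\qquad \tr(RY\Sigma Y)\leq uz+c(1+y).
\end{equation}
For small $H\in\Sa_r$,
\begin{align*}
-\log\det(P+H)&=-\log\det P-\tr(YH)+\tfrac12\tr(Y\,HYH)+O(\|H\|^3),\\
\tr\big(R(P+H)^{-1}\big)&=y-\tr(RYHY)+\tr(RY\,HYH\,Y)+O(\|H\|^3).
\end{align*}
Both quadratic terms are non-negative, so both functions are convex. Both terms are also linear in $HYH$, so a single identity yields both It\^o corrections. For any $X\in\Ma_r$ we have $\sum_{i,j}E_{ij}XE_{ij}=X'$ and $\sum_{i,j}E_{ij}XE_{ji}=\tr(X)I$. Multiplying out therefore gives
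\begin{equation}\label{ito}
\sum_{i,j}\big(\sigma(P)E_{ij}\big)\,Y\,\big(\sigma(P)E_{ij}\big)
=\frac{\epsilon^2}{4}\big[(r+2)\,\Sigma+\tr(Y\Sigma)\,P\big].
\end{equation}

Let $\Phi_0(P):=\tr(GP)-\log\det(GP)$. This is the sum of $x-\log x$ over the eigenvalues $x$ of $G^{1/2}PG^{1/2}$. Since $x-\log x$ is comparable to $x+\log(1+1/x)$ on $]0,\infty[$, we have $\Phi_0\asymp\Lambda_0$; also $\Lambda_0\leq\Lambda$. By \eqref{def-G}, \eqref{sigma-bounds} and \eqref{ito},
\begin{align*}
L\tr(GP)&=\tr\big((A'G+GA)P\big)+\tr(GR)-\tr(GPSP)\ \leq\ c(1+s)-\tr P-c^{-1}s^2,\\
L(-\log\det P)&=-2\tr A-y+s+\frac{\epsilon^2}{4}(r+1)\tr(Y\Sigma)\ \leq\ c(1+s)-(1-\nu)\,y .
\end{align*}
Add these bounds and absorb the term linear in $s$. For $\nu<1$ we obtain a constant $c_1>0$ with
\begin{equation}\label{drift-0}
L\Phi_0\leq c_1-c_1^{-1}(\Lambda+s^2).
\end{equation}
This proves the second assertion, with $\Phi=\Phi_0$.

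In the same way,
\begin{align*}
L\tr(RY)&=-2\tr(RYA)+\tr(RS)-z+\frac{\epsilon^2}{4}\big[(r+2)\tr(RY\Sigma Y)+y\tr(Y\Sigma)\big]\\
&\leq c(1+y)-(1-2\nu)\,z+\frac{\epsilon^2}{4}\,\kappa\,sy .
\end{align*}
Assume the hypothesis of Theorem~\ref{theo-main}. If $\kappa=0$, the last term vanishes. If $\kappa=1$, then $\nu<1/2$ and the last term is at most $(1-2\nu)y^2/r+cs^2\leq(1-2\nu)z+cs^2$. As $\Lambda\geq2$, in either case
\[
L\tr(RY)\leq c_2\,(\Lambda+s^2)
\]
for some $c_2>0$. Put $\Phi(P):=\Phi_0(P)+\tr(RP^{-1})/(2c_1c_2)$. This function is convex and comparable to $\Lambda$, and \eqref{drift-0} gives $L\Phi\leq c_1-\Lambda/(2c_1)$. This implies \eqref{drift}.
\end{proof}

In the rest of the article, $\Phi$, $a$ and $b$ are those of Lemma~\ref{lem-lyap}. The function $\Phi$ is positive, and its sublevel sets are compact convex subsets of $\Sa_r^+$.

Since $\Sigma(P)\geq R$, the coefficients of \eqref{sde} are smooth on $\Sa_r^+$. So from $Q_0=P\in\Sa_r^+$ there is a unique strong solution up to the limit of the times $\zeta_n=\inf\{t:\Phi(Q_t)\geq n\}$. By It\^o's formula and \eqref{drift},
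\[
\EE\big[e^{a(t\wedge\zeta_n)}\Phi(Q_{t\wedge\zeta_n})\big]\leq\Phi(P)+e^{at}\,b/a .
\]
The left side is at least $n\,\PP(\zeta_n\leq t)$. Hence $\zeta_n\to\infty$ almost surely, and the solution stays in $\Sa_r^+$ for all time. Fatou's lemma then gives
\begin{equation}\label{moment}
\Pi_t\Phi\leq e^{-at}\,\Phi+b/a\qquad(t\geq0).
\end{equation}

\subsection{A Coupling Lemma}

\begin{lem}\label{lem-couple}
For every $w>0$ there is $\eta\in\,]0,1[$ with the following property. If $\Phi(P_1)+\Phi(P_2)\leq w$, then $\Pi_1(P_1,\cdot)$ and $\Pi_1(P_2,\cdot)$ dominate a common measure of mass at least $\eta$.
\end{lem}

\begin{proof}
We may assume $P_1\neq P_2$. Put $m=4(w+2b)$, $\Ka=\{\Phi\leq m\}$ and
\[
\Oa=\{(X_1,X_2)\in\Sa_r^+\times\Sa_r^+\,:\,X_1\neq X_2,\ \Phi(X_1)+\Phi(X_2)<m\}\subset\Ka^2 .
\]
Let $k>0$, to be chosen below. Starting from $(P_1,P_2)$, solve
\begin{equation}\label{pair}
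dQ^i_t=\Theta(Q^i_t)\,dt+\sigma(Q^i_t)\,d\Wa_t+(-1)^i\,k\,J_t\,dt\quad(i=1,2),
\qquad J_t:=\frac{Q^1_t-Q^2_t}{\|Q^1_t-Q^2_t\|},
\end{equation}
up to the exit time $\tau$ from the open set $\Oa$. The coefficients are smooth and bounded on $\Oa$. So on $\{\tau<\infty\}$ the pair has a limit at $\tau$, and either $Q^1_\tau=Q^2_\tau$ or $\Phi(Q^1_\tau)+\Phi(Q^2_\tau)=m$. From time $\tau$ on, set $J_t=0$, so that both copies follow \eqref{sde}. If they have met, they stay together by pathwise uniqueness. The local martingales in the next two steps have bounded integrands up to $\tau$.

\smallskip
\emph{The copies are unlikely to escape.} Before $\tau$, the drift of $\Phi(Q^1_t)+\Phi(Q^2_t)$ is
\[
L\Phi(Q^1_t)+L\Phi(Q^2_t)-k\,\big\langle\nabla\Phi(Q^1_t)-\nabla\Phi(Q^2_t),\,J_t\big\rangle\ \leq\ 2b,
\]
because the gradient of a convex function is monotone. The expectation of this sum at time $\tau\wedge1$ is thus at most $w+2b=m/4$. Whatever the value of $k$, it follows that
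\begin{equation}\label{escape}
\PP\big(\tau\leq1,\ Q^1_\tau\neq Q^2_\tau\big)\leq1/4 .
\end{equation}

\emph{The copies are likely to meet.} Before $\tau$, the drift of $\|Q^1_t-Q^2_t\|$ is at most
\[
\|\Theta(Q^1_t)-\Theta(Q^2_t)\|+\frac{\sum_{i,j}\|\sigma(Q^1_t)E_{ij}-\sigma(Q^2_t)E_{ij}\|^2}{2\,\|Q^1_t-Q^2_t\|}-2k\ \leq\ C-2k .
\]
Here $C$ is independent of $k$, $P_1$ and $P_2$, since $\Theta$ and $\sigma$ are Lipschitz on the compact set $\Ka$. Taking expectations at $\tau\wedge1$ gives $(2k-C)\,\EE[\tau\wedge1]\leq\diam\Ka$. Choose $2k=C+4\diam\Ka$. Then $\PP(\tau>1)\leq1/4$, and with \eqref{escape} we find that the event $\Ca:=\{Q^1_1=Q^2_1\}$ has probability at least $1/2$.

\smallskip
\emph{The push can be removed.} Define
\[
h^i_t:=(-1)^i\,\frac k\epsilon\,(Q^i_t)^{-1/2}\,J_t\,\Sigma(Q^i_t)^{-1/2}.
\]
Since $J_t$ is symmetric, $\sigma(Q^i_t)h^i_t=(-1)^ikJ_t$. So $Q^i$ solves \eqref{sde} with $\Wa_t+\int_0^th^i_v\,dv$ in place of $\Wa_t$. The process $h^i$ vanishes from $\tau$ on, and $Q^i_t\in\Ka$ before $\tau$. Hence $\|h^i_t\|\leq M$ for a constant $M$ depending only on $w$ and the model. Let
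\[
D_i:=\exp\Big[-\int_0^1\langle h^i_t,d\Wa_t\rangle-\frac12\int_0^1\|h^i_t\|^2\,dt\Big].
\]
By Girsanov's theorem and uniqueness in law, $Q^i_1$ has law $\Pi_1(P_i,\cdot)$ under $D_i\,d\PP$. Both laws therefore dominate the measure $\EE\big[1_\Ca\,(D_1\wedge D_2)\,1_{\{Q^1_1\in\,\cdot\,\}}\big]$.

Finally, $D_i^{-1}$ is the value at time $1$ of an exponential martingale, multiplied by $\exp\int_0^1\|h^i_t\|^2dt$. So $\EE[D_i^{-1}]\leq e^{M^2}$, and the Cauchy-Schwarz inequality gives
\[
\EE\big[1_\Ca\,(D_1\wedge D_2)\big]\geq\frac{\PP(\Ca)^2}{\EE[D_1^{-1}+D_2^{-1}]}\geq\frac18\,e^{-M^2}=:\eta .\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}\label{sec-proofs}

Theorems~\ref{theo-main} and~\ref{theo-log} are proved together, each with its function $\Phi$ from Lemma~\ref{lem-lyap}. Existence, uniqueness and positivity of the solution were shown just before \eqref{moment}.

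\subsection{Proof of the Contraction Inequality}

We follow \cite{HM}. Put $\rho=e^{-a}$, $b_1=2b/a$ and $w=2b_1/(1-\rho)$. Take $\eta$ from Lemma~\ref{lem-couple}, and set $\theta=\eta/b_1$. For $P_1,P_2\in\Sa_r^+$ write $v=\Phi(P_1)+\Phi(P_2)$. That lemma and \eqref{moment} give
\[
\|\Pi_1(P_1,\cdot)-\Pi_1(P_2,\cdot)\|_{\theta,\Phi}\leq2-2\eta\,1_{\{v\leq w\}}+\theta(\rho v+b_1)\leq
\begin{cases}
2-\eta+\theta\rho\,v&\text{if }v\leq w,\\[2pt]
2+\theta\,\frac{1+\rho}{2}\,v&\text{if }v>w.
\end{cases}
\]
In both cases the bound is at most $\gamma\,(2+\theta v)$, where
\[
\gamma:=\max\Big\{1-\frac\eta2,\ \rho,\ \frac{2+\theta w(1+\rho)/2}{2+\theta w}\Big\}<1 .
\]
Let $\mu=\Gamma_1-\Gamma_2\neq0$ have Jordan decomposition $\mu_+-\mu_-$. The two parts have the same mass $p>0$, and
\[
\mu\Pi_1=\frac1p\iint\big[\Pi_1(P_1,\cdot)-\Pi_1(P_2,\cdot)\big]\,\mu_+(dP_1)\,\mu_-(dP_2).
\]
Consequently,
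\begin{equation}\label{one-step}
\|\mu\Pi_1\|_{\theta,\Phi}\leq\frac\gamma p\iint\big(2+\theta\Phi(P_1)+\theta\Phi(P_2)\big)\,\mu_+(dP_1)\,\mu_-(dP_2)=\gamma\,\|\mu\|_{\theta,\Phi}.
\end{equation}
Iterate this, and use \eqref{moment} for the fractional part of $t$, to obtain
\[
\|\mu\Pi_t\|_{\theta,\Phi}\leq(1+\theta b/a)\,\gamma^{\lfloor t\rfloor}\,\|\mu\|_{\theta,\Phi}\qquad(t\geq0).
\]
For every $\iota>0$, the norm $\|\cdot\|_{\theta,\Phi}$ is equivalent to $\|\cdot\|_{\iota,\Lambda}$ in the setting of Theorem~\ref{theo-main}, and to $\|\cdot\|_{\iota,\Lambda_0}$ in that of Theorem~\ref{theo-log}. This proves \eqref{contraction} and its analogue for $\Lambda_0$, with $\beta=-\log\gamma$.

\subsection{Existence and Uniqueness of the Invariant Measure}

The probability measures that integrate $\Phi$ form a complete metric space under $\|\cdot\|_{\theta,\Phi}$, and by \eqref{moment} each $\Pi_t$ maps this space into itself. By \eqref{one-step}, $\Pi_1$ has a unique fixed point $\Gamma_\infty$ in it. Each $\Gamma_\infty\Pi_t$ is also a fixed point of $\Pi_1$, so $\Gamma_\infty$ is invariant. The contraction inequality shows that $\Pi_t(P,\cdot)\to\Gamma_\infty$ in total variation for every $P\in\Sa_r^+$. By dominated convergence, every invariant probability measure on $\Sa_r^+$ equals $\Gamma_\infty$. Both theorems are now proved.\qed

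\end{document}
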